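# Recurrence Plots Determine Attractors up to a Rigid Motion

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the binary Euclidean recurrence plot of an infinitely long trajectory, computed with a single threshold, determines the trajectory up to a rigid motion. The result holds for a large class of attractors in which a smooth surface is dense, and for every threshold below the radius of the attractor. It covers the Lorenz attractor in its original coordinates. It also covers delay embeddings of chaotic and quasi-periodic flows for almost every observable, and then the scalar series itself is determined up to its sign and an additive constant. No continuity or dynamics is assumed for the competing sequence. Earlier theorems for such attractors recover the topology, or a metric equivalent to the Euclidean one.

## List of Abbreviations and Symbols

| Symbol | Meaning |
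|---|---|
| RP | recurrence plot |
| $\varepsilon$ | recurrence threshold |
| $A$ | attractor, a compact subset of $\mathbb R^d$, $d\ge2$ |
| $\operatorname{rad}A$ | radius, $\min_{z\in A}\max_{z'\in A}\Vert z-z'\Vert$ |
| $K_z(u)$ | $\Vert u-z\Vert^2-\varepsilon^2$ |
| $S(z)$ | sphere of radius $\varepsilon$ around $z$ |
| $W,\ \varphi$ | a surface and its map into $A$ |
| $n$ | the degree bound $(d+2)^2$ |
| $H^s$ | $L^2$ Sobolev space of order $s$ |

## 1 Introduction

> *Ex ungue leonem. (From the claw, the lion.)*
> Latin proverb

Suppose that a traveller has no map of a country, but only a list of the pairs of villages that lie within a day's walk of each other. If there are many villages, the list shows which regions adjoin. It is much less clear that it fixes all the distances, especially if the villages occupy only a thin part of the land.

The *recurrence plot* (RP) of Eckmann et al. [1] is such a list for the states of a dynamical system. For a trajectory $\{\vec x_i\}_{i\ge1}$ in $\mathbb R^d$ it is the matrix

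$$\mathbf R_{i,j}=\begin{cases}1:&\|\vec x_i-\vec x_j\|\le\varepsilon,\\0:&\|\vec x_i-\vec x_j\|>\varepsilon.\end{cases}\tag{1}$$

We use the Euclidean norm throughout. Thiel et al. [2] recovered the rank order of a scalar series from its RP. In their review, Marwan et al. [3, Subsec. 3.9] asked whether an attractor can also be reconstructed from the RP of a higher-dimensional trajectory.

The known answers are topological. Robinson and Thiel [4] proved that a surjection between closed sets which preserves recurrences is a homeomorphism, if both sets satisfy a separation condition. They suggested that it might even be a diffeomorphism. Hirata et al. constructed a metric from the RP [5] and proved, under mild conditions, that it is equivalent to the Euclidean one [6]. Recovery of a signal up to sign and mean has been obtained from the *unthresholded* RP, which already lists all distances [7].

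Exact rigidity is known in other settings. These include the Beckman–Quarles theorem [8], ordinal embedding [9,10] and the reconstruction of random geometric graphs [11]. There the points fill an open set or a known space such as a sphere. Unknown submanifolds can be recovered if the probability of a link decreases strictly with the distance [12]. An attractor, however, has an unknown shape and usually no interior, and Eq. (1) probes one distance only.

Here we show that the RP nevertheless determines all distances. In particular, the homeomorphism of [4] is an isometry for the attractors considered below. Sec. 2 states a general reconstruction theorem, and Sec. 3 proves it and discusses its limits. In Sec. 4 its assumptions are verified for chaotic analytic flows in $\mathbb R^3$ and for delay embeddings.

Several techniques are borrowed. Gaining regularity by integrating a functional equation is an established method [13]. Maps that send a family of curves into hyperplanes were studied by Timorin [14]. In Sec. 4 we use the degree reduction of Guth and Katz [15] and the polynomial perturbations of Sauer et al. [16].

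## 2 Theory

Let $W$ be a connected smooth surface without boundary, where smooth means $C^\infty$. Let $\varphi:W\to\mathbb R^d$ be a smooth map with countable fibres, such that $A=\overline{\varphi(W)}$ is compact. The main example is an unstable manifold of a chaotic flow. By the constant rank theorem, $\varphi$ is an immersion on a dense open set $W_0$.

We call a centre $\xi\in\mathbb R^d$ *free* if the following holds: a polynomial of degree at most $n=(d+2)^2$ which vanishes at $\varphi(q)$ for uncountably many $q\in\varphi^{-1}(S(\xi))$ vanishes on all of $S(\xi)$. Thus the curves in which the sphere cuts the surface satisfy no further equation of low degree. A point $p\in W$ is called free if $\varphi(p)$ is free. We need two conditions:

- **(F)** The free points are dense in $W$.
- **(S)** For all $z\in A$ and $u\in\mathbb R^d\setminus\{z\}$, the product $K_zK_u$ is negative somewhere on $A$.

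Condition (S) is a variant of the separation condition in [4].

> **Theorem 1.** Assume (F), (S) and $0<\varepsilon<\operatorname{rad}A$. Let $\{\vec x_i\}$ be a dense sequence in $A$, and let $\{\vec y_i\}$ be any sequence in $\mathbb R^d$ with the same RP. Then there is an isometry $g$ of $\mathbb R^d$ with $\vec y_i=g(\vec x_i)$ for all $i$.

If the second RP uses another threshold, rescaling gives a similarity instead of an isometry.

Below, open sets are understood to be non-empty, and *generic* means outside a meagre set. We use the following standard facts.

1. A Borel set which is not meagre is residual in some open set, and a Borel map is continuous on a residual set. A residual subset of a product is residual in the generic fibre (Kuratowski–Ulam). A closed relation with non-empty values in a compact metric space has a Borel selection [17].
2. A closed set which separates a connected surface contains a non-trivial continuum, and hence is uncountable [18].
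3. Let $k(p,q)$ be a smooth function of two planar variables whose *rotational curvature*
$$\det\begin{pmatrix}0&k_q\\k_p^{\mathsf T}&k_{pq}\end{pmatrix}\tag{2}$$
does not vanish on $\{k=0\}$. Then integration along the curves $\{p:k(p,q)=0\}$, with a smooth compactly supported weight, maps $H^s_{\rm loc}$ into $H^{s+1/2}_{\rm loc}$ [19, Ch. XI; 20, Sec. 25.3].
4. For $s\ge0$, the continuous functions in $H^s_{\rm loc}$ form an algebra [21, Cor. 2.86].

## 3 Methods

First we describe the pairs of points at distance exactly $\varepsilon$ (Subsec. 3.1). On these pairs, a second sequence with the same RP leads to a bilinear equation. We show that its solutions of least rank are regular (Subsec. 3.2) and extend to an open part of phase space, where they are rigid (Subsec. 3.3). Then the local isometries are glued (Subsec. 3.4). In Subsecs. 3.1–3.3 only (F) and $\varepsilon<\operatorname{rad}A$ are assumed.

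### 3.1 Pairs at the threshold distance

Put $k(p,q)=K_{\varphi(p)}(\varphi(q))$, and let $S_p$ be the zero set of $k(p,\cdot)$. A pair $(p,q)\in W_0\times W_0$ with $k(p,q)=0$ is *regular* if the determinant (2) is non-zero. This means that $d_pk\neq0$, that $d_qk\ne0$, and that the tangent of $S_q$ at $p$ turns with non-zero speed as $q$ moves along $S_p$. The condition is symmetric in $p$ and $q$.

> **Lemma 1.** Let $U\subset W$ be open.
>
> (a) There is a regular pair $(p,q)$ with $q\in U$.
>
> (b) The set $\varphi(U)$ lies in no sphere and in no hyperplane.
>
> (c) Let $U$ be connected, and let $K_z\circ\varphi$ take both signs on $U$. Then the set of points of $U$ near which it takes both signs contains a non-trivial continuum. If moreover $z$ is free and $K_zK_u\ge0$ on $\varphi(U)$, then $u=z$.

*Proof.* (a) Take a free $q_0\in U\cap W_0$. Since $\varepsilon<\operatorname{rad}A$, the set $S_{q_0}$ separates $W$ and is uncountable. Each component of $d_qk(p,q_0)$ is a non-constant affine function of $\varphi(p)$. By freeness it is non-zero for some $p\in S_{q_0}$. The implicit function theorem lets us move to a nearby pair $(p,q)$ with $k=0$, $d_qk\ne0$, $q\in U\cap W_0$, and $p\in W_0$ free.

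Near $q$, the set $S_p$ is an arc. For each tangent vector $e\ne0$ at $p$, the number $d_pk(p,q)e$ is a non-constant affine function of $\varphi(q)$, so it has only countably many zeros on this arc. Hence $d_pk\neq0$ on a sub-arc, and its kernel is not constant there. This gives a regular pair.

(b) Take $(p,q)$ as in (a). For every free $p'$ near $p$, the set $S_{p'}$ has an arc in $U$. A polynomial $c_0+c_1\cdot u+c_2\|u\|^2$ vanishing on $\varphi(U)$ therefore vanishes on two different spheres, and so it is zero.

(c) By (b), the closures of $\{K_z\circ\varphi<0\}$ and $\{K_z\circ\varphi>0\}$ cover $U$. Their intersection separates $U$, so it contains a continuum. If $K_zK_u\ge0$ on $\varphi(U)$, then $K_u\circ\varphi$ vanishes on this continuum. By freeness $K_u$ vanishes on $S(z)$, i.e. $u=z$. ∎

A *box* is a product $X\times Y$ of open subsets of $W$ such that $Z=\{k=0\}\cap(X\times Y)$ consists of regular pairs and projects onto $X$ and $Y$. Every regular pair lies in arbitrarily small boxes. Both projections are submersions, so preimages of meagre sets are meagre. When we work in a box, $S_p$ and $S_q$ denote the parts of these curves in $Y$ and in $X$.

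### 3.2 Regularity of solutions of least rank

Define vectors in $\mathbb R^{d+2}$ by

$$\ell(u)=(1,u,\|u\|^2),\qquad \ell^*(u)=(\|u\|^2-\varepsilon^2,-2u,1).\tag{3}$$

Then $K_u(u')=\ell^*(u)\cdot\ell(u')$. This suggests the following definition.

A Borel map into $\mathbb R^\rho$ is *spanning* if the preimage of every linear hyperplane is meagre. A *solution of rank $\rho$* on a box consists of a spanning map $a:X\to\mathbb R^\rho$ and a Borel map $b:Y\to\mathbb R^\rho\setminus\{0\}$ such that

$$a(p)\cdot b(q)=0\quad\text{for generic }(p,q)\in Z.\tag{4}$$

Clearly $\rho\ge2$. We may alter $a$ and $b$ on meagre sets.

> **Lemma 2.** Let $(a,b)$ have the least rank $\rho$ among all solutions on all boxes. Then $b$ is spanning. In every smaller box, for generic $p$, the generic values of $b$ on $S_p$ span a space of dimension $\rho-1$. For every $r$ there is a smaller box on which $a$ and $b$ are generically proportional to nowhere vanishing $C^r$ maps.

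*Proof. Step 1: spans.* Suppose that $b$ lies in a hyperplane on a non-meagre set. Then it does so generically on a smaller box. Projecting $a$ onto this hyperplane gives a solution of rank $\rho-1$, which is impossible. So $b$ is spanning, and the roles of $a$ and $b$ are symmetric.

Choose residual sets $C_X,C_Y$ on which $a,b$ are continuous and non-zero. Then Eq. (4) holds on all of $Z\cap(C_X\times C_Y)$. For generic $q$, the set $C_X$ is dense in $S_q$, and

$$E(q)=\operatorname{span}a(S_q\cap C_X)$$

is orthogonal to $b(q)$. On these $q$, the space $E(q)$ is lower semicontinuous and hence Borel.

Suppose that $\dim E(q)\le\rho-2$ on a non-meagre set. On a smaller box we could then choose a Borel vector $b'(q)\neq0$, orthogonal to $E(q)$, with last coordinate zero. The pair $(a,b')$ would be a solution of least rank with $b'$ not spanning, which we have excluded. So $\dim E(q)=\rho-1$ generically. The same argument applies in every smaller box, and with $a$ and $b$ exchanged.

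*Step 2: continuity.* A *limit line* at $p\in X$ is a limit of lines $\mathbb Ra(p')$ with $p'\to p$, $p'\in C_X$. Call $p$ *tame* if it has only one limit line. Points of $C_X$ are tame. We use the same terms in $Y$.

If $(p,q)\in Z$ and $q$ is tame, then every limit line at $p$ is orthogonal to the limit line at $q$. This follows by approximating $(p,q)$ with generic pairs. Consequently,

$$p\text{ is tame if }S_p\text{ contains }\rho-1\text{ tame points with independent lines,}\tag{5}$$

and likewise for points of $Y$.

Call $p$ *framed* if $S_p$ meets open sets $Y_1,\dots,Y_{\rho-1}$ such that any choice of limit lines, one from each $Y_j$, is independent. All nearby points are then framed by the same sets. By Step 1, generic points are framed, and the $Y_j$ can be taken inside any prescribed dense open set. In particular, a dense open set of points $p$ is framed by sets $Y_j$ which consist of framed points.

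Fix *any* such $p$, and consider the surface

$$\{(q,p'):q\in S_p,\ p'\in S_q\}.$$

Its projection to $p'$ is a local diffeomorphism wherever $S_p$ and $S_{p'}$ cross transversally at $q$. By regularity, this excludes only a discrete set of $p'$ for each $q$. The preimage of $X\setminus C_X$ is therefore meagre in this surface. Hence $C_X$ is dense in $S_q$ for generic $q\in S_p$.

Choose such a $q$ in each $Y_j$. These points are framed, so they are tame by (5). Applying (5) again shows that $p$ is tame. Thus the tame points contain dense open subsets of $X$ and $Y$. On these subsets the limit lines vary continuously.

*Step 3: derivatives.* Suppose that, locally on a dense open set of tame points, the lines of $a$ have a continuous non-vanishing representative in $H^s_{\rm loc}$. We denote it by $a$ again. By Step 2 this is true for $s=0$.

For generic $q_0$, choose $p_1,\dots,p_{\rho-1}\in S_{q_0}$ in that set such that the vectors $a(p_j)$ are independent. With narrow non-negative bump functions $\chi_j$ around $p_j$, put

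$$v_j(q)=\int_{S_q}\chi_j\,a\;d\sigma,$$

where $d\sigma$ is arc length. Near $q_0$, these vectors are continuous, independent and orthogonal to the line of $b$. By Fact 3 they belong to $H^{s+1/2}_{\rm loc}$. By Fact 4, so does their cross product, which represents the line of $b$.

The same holds with $a$ and $b$ exchanged. Induction and the Sobolev embedding give $C^r$ representatives on dense open sets. ∎

### 3.3 Extension to an open part of phase space

> **Lemma 3.** Every solution has rank at least $d+2$. Suppose that a solution of rank $d+2$ satisfies $a(p)\propto\ell^*(f_1(p))$ and $b(q)\propto\ell(f_2(q))$, with bounded maps $f_1,f_2$ into $\mathbb R^d$. Then $f_2=g\circ\varphi$ generically on an open subset of $Y$, for some isometry $g$.

*Proof.* Consider a solution of least rank $\rho$, and assume $\rho\le d+2$. By Lemma 2 we may take $a,b$ of class $C^\rho$ and nowhere zero. Then Eq. (4) holds on all of $Z$.

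*Step 1: moving the centre off the surface.* In coordinates $(s,t)$ on $Y$, consider the vector field

$$V_\xi=\partial_t(K_\xi\circ\varphi)\,\partial_s-\partial_s(K_\xi\circ\varphi)\,\partial_t,\qquad\xi\in\mathbb R^d.$$

It is tangent to the level curves of $K_\xi\circ\varphi$, and its coefficients are affine in $\xi$. Hence $b_j=V_\xi^{\,j}b$ is a polynomial of degree at most $j$ in $\xi$. Put

$$w(\xi,q)=b_0\times\dots\times b_{\rho-2},\qquad\Delta(\xi,q)=\det(b_0,\dots,b_{\rho-1}).$$

For $(p,q)\in Z$ and $\xi=\varphi(p)$, all $b_j$ are orthogonal to $a(p)$. So $\Delta=0$ there, and $w$ is a multiple of $a(p)$.

The vector $w$ does not vanish identically on $Z$. Otherwise, let $j\le\rho-2$ be maximal such that $b_0\wedge\dots\wedge b_{j-1}\not\equiv0$ on $Z$. In a smaller box, the span of these vectors would be constant along each $S_p$. This contradicts Lemma 2.

The degree of $\Delta$ in $\xi$ is at most $\rho(\rho-1)/2\le n$. For free $q$ it vanishes on $\varphi(S_q)$, and hence on the entire sphere $S(\varphi(q))$. By (F) and continuity,

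$$\Delta(\xi,q)=0\quad\text{whenever }\|\xi-\varphi(q)\|=\varepsilon.\tag{6}$$

Choose $(p_0,q_0)\in Z$ with $w\ne0$ and $p_0$ free. Take a small disc $Y_0$ around $q_0$ and a small ball $\Omega$ around $\varphi(p_0)$. We can arrange that each $S(\xi)$, $\xi\in\Omega$, cuts $Y_0$ in a single regular arc $S_\xi$ on which $w\neq0$. By Eq. (6), the hyperplane spanned by $b_0,\dots,b_{\rho-2}$ is constant along $S_\xi$. Evaluating $w$ at a smoothly chosen point of $S_\xi$ gives a $C^2$ map $\hat a:\Omega\to\mathbb R^\rho\setminus\{0\}$ with

$$\hat a(\xi)\cdot b(q)=0\quad\text{for }\xi\in\Omega,\ q\in S_\xi.\tag{7}$$

Let $N_\xi$ be the set of directions $\nu=(\varphi(q)-\xi)/\varepsilon$, $q\in S_\xi$. For $\xi=\varphi(p_0)$, freeness says:

$$\text{a polynomial of degree}\le n\text{ vanishing on }N_\xi\text{ vanishes on the unit sphere.}\tag{8}$$

A finite subset of $N_\xi$ already has this property, and keeps it under small perturbations. After shrinking $\Omega$, (8) therefore holds for all $\xi\in\Omega$.

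*Step 2: the lower bound.* The projective map $[\hat a]$ has rank $d$ on a dense open set. If not, the constant rank theorem gives a regular curve $\xi(t)$ on which it is constant. By (8), $\xi'(0)\cdot\nu\ne0$ for some $\nu\in N_{\xi(0)}$. The arcs $S_{\xi(t)}$ then cover an open subset of $Y$, on which $b$ lies in a hyperplane by Eq. (7). This is impossible, because $b$ is spanning. Hence $\rho\ge d+1$.

We need a small calculation. Let $F$ be a $C^2$ local diffeomorphism of $\mathbb R^d$ near $\xi$, and put $J=DF(\xi)$ and $B=J^{-1}D^2F(\xi)$. Let $\xi(t)$ be a great circle of $S(\xi+\varepsilon\nu)$ which starts at $\xi$ with velocity $v\perp\nu$. At $t=0$,

$$(F\circ\xi)'=Jv,\qquad(F\circ\xi)''=J\bigl(B(v,v)+\|v\|^2\nu/\varepsilon\bigr).\tag{9}$$

Suppose that $\rho=d+1$. In an affine chart, $[\hat a]$ is such a map $F$. By Eq. (7), it sends the sphere around $\varphi(q)$ locally into a hyperplane. If $\beta\neq0$ is the normal of this hyperplane, the first part of Eq. (9) gives $J^{\mathsf T}\beta=\lambda\nu$ with $\lambda\neq0$. The second part gives

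$$\varepsilon\,\nu\cdot B(v,v)+\|v\|^2=0\qquad(\nu\in N_\xi,\ v\perp\nu).$$

Substitute $v=e-(e\cdot\nu)\nu$ with $e$ fixed. The result is a polynomial of degree at most five in $\nu$, so by (8) the identity holds for all unit vectors $\nu$. Adding the identities for $\nu$ and $-\nu$ yields $\|v\|^2=0$, a contradiction. Thus $\rho=d+2$, which proves the first claim.

*Step 3: the Euclidean case.* A solution as in the second claim has least rank, so Steps 1 and 2 apply to it. Since $f_1,f_2$ are bounded, the continuous representatives of $a,b$ are of the same form. So we may take $f_1,f_2$ continuous.

The non-zero multiples of the vectors $\ell^*(u)$ are exactly the vectors $(\alpha_0,\alpha_1,\alpha_2)$ with $\alpha_2\ne0$ at which the quadratic form

$$\kappa(\alpha)=\|\alpha_1\|^2-4\alpha_0\alpha_2-4\varepsilon^2\alpha_2^2$$

vanishes. The polynomial $\kappa(w(\xi,q))$ has degree at most $d(d+1)\le n$ in $\xi$, and it vanishes on $\varphi(S_q)$. As in Eq. (6), it vanishes on $S(\varphi(q))$. After shrinking $\Omega$ we get $\hat a\propto\ell^*(F)$ for a $C^2$ map $F:\Omega\to\mathbb R^d$, and Eq. (7) becomes

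$$\|F(\xi)-f_2(q)\|=\varepsilon\quad\text{for }\xi\in\Omega,\ q\in S_\xi.\tag{10}$$

By Step 2, $F$ is a local diffeomorphism on some ball $\Omega'\subset\Omega$. Fix $\xi\in\Omega'$ and $q\in S_\xi$, and differentiate the square of Eq. (10) along great circles. The first derivative gives

$$J^{\mathsf T}\bigl(f_2(q)-F(\xi)\bigr)=\lambda\nu,\qquad|\lambda|=\varepsilon/\|J^{-\mathsf T}\nu\|.$$

The second gives $\|Jv\|^2=\lambda\bigl(\nu\cdot B(v,v)+\|v\|^2/\varepsilon\bigr)$. Eliminating $\lambda$, we obtain

$$\|J^{-\mathsf T}\nu\|^2\,\|Jv\|^4=\bigl(\varepsilon\,\nu\cdot B(v,v)+\|v\|^2\bigr)^2.\tag{11}$$

With $v=e-(e\cdot\nu)\nu$, this identity has degree at most ten in $\nu$. By (8) it holds for all unit vectors $\nu$ and all $v\perp\nu$. Comparing $\nu$ with $-\nu$ shows that $\nu\cdot B(v,v)=0$. Therefore

$$\|J^{-\mathsf T}\nu\|\,\|Jv\|^2=\|v\|^2 .$$

Take for $\nu$ and $v$ two right singular vectors of $J$. The singular values then satisfy $\sigma_j^2=\sigma_i$ for all $i\ne j$, and so they all equal one. A $C^2$ map on a ball with orthogonal derivative is an isometry. Thus $F=g$ on $\Omega'$.

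Finally, let $q$ belong to the open set of points of $Y_0$ for which $S(\varphi(q))$ meets $\Omega'$. By Eq. (10), $f_2(q)$ has distance $\varepsilon$ from an open piece of $S(g(\varphi(q)))$. Hence $f_2(q)=g(\varphi(q))$. ∎

### 3.4 Reconstruction of the attractor

We call a bounded set $G\subset A\times\mathbb R^d$ a *realisation* if its projection to $A$ is dense and:

- **(R1)** $K_z(z')K_u(u')\ge0$ for all $(z,u),(z',u')\in G$.
- **(R2)** If $(z,u)\in G$ and a relatively open set $V\subset A$ contains a point at distance greater than $\varepsilon$ from $z$, then $K_u(u')\ne0$ for some $(z',u')\in G$ with $z'\in V$.

In Theorem 1, the set $G=\{(\vec x_i,\vec y_i)\}$ satisfies (R1) and (R2). It is also bounded. Indeed, $A$ is compact and connected, so any two $\vec x_i$ are joined by a chain of recurrences of bounded length. Theorem 1 is therefore contained in the following statement.

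> **Proposition 1.** Assume (F), (S) and $\varepsilon<\operatorname{rad}A$. Every realisation lies in the graph of an isometry.

*Proof.* The closure $\bar G$ satisfies (R1) and projects onto $A$. We say that an open set $U\subset W$ is *anchored* by an isometry $g$ if $(\varphi(q),g(\varphi(q)))\in\bar G$ for all $q\in U$.

*Step 1: every open set contains an anchored set.* By Lemma 1(a) there is a box with $Y$ inside the given set. For a relatively open $V\subset A$ put

$$L(V)=\operatorname{span}\{\ell(u):(z,u)\in G,\ z\in V\}.$$

Among the $V$ which meet $\varphi(Y)$, choose one for which $L=L(V)$ has the least dimension. Shrink the box so that $\varphi(Y)\subset V$. Then $L(V')=L$ for every open $V'\subset V$ meeting $\varphi(Y)$.

Let $p\in X$. The set $V$ contains a point at distance greater than $\varepsilon$ from $\varphi(p)$. By (R2), the orthogonal projection of $\ell^*(u)$ onto $L$ is non-zero for all $(z,u)\in G$ with $z$ near $\varphi(p)$. Normalise these projections, and let $a(p)\in L$ be a Borel choice of a limit point as $z\to\varphi(p)$.

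Let $E\subset L$ be a subspace of least dimension such that $a^{-1}(E)$ is not meagre. After shrinking the box, $a$ is generically a spanning map into $E$.

Let $q\in Y$. Every neighbourhood $V'\subset V$ of $\varphi(q)$ has $L(V')\supset E$. So there are points $(z',u')\in G$, with $z'$ arbitrarily near $\varphi(q)$, for which $\ell(u')$ has a non-zero projection onto $E$. Normalise these projections, and let $b(q)\in E$ be a Borel choice of a limit point.

Passing to the two limits in (R1), we find

$$k(p,q)\;a(p)\cdot b(q)\ge0\quad\text{for generic }p\text{ and all }q.$$

The map $a$ is continuous on a residual set, and $k(\cdot,q)$ changes sign across $S_q$. Hence Eq. (4) holds, and $(a,b)$ is a solution of rank $\dim E$.

Lemma 3 now forces $E=L=\mathbb R^{d+2}$, so both projections were the identity. Therefore $a\propto\ell^*(f_1)$ and $b\propto\ell(f_2)$, where $(\varphi(p),f_1(p))$ and $(\varphi(q),f_2(q))$ lie in $\bar G$. The second part of Lemma 3 and the closedness of $\bar G$ give an anchored subset of $Y$.

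*Step 2: anchoring passes across spheres.* Let $U$ be connected and anchored by $g$, and suppose that $k(p,\cdot)$ takes both signs on $U$. Let $p'$ be a free point near $p$, and let $(\varphi(p'),u)\in\bar G$. By (R1),

$$K_{\varphi(p')}K_{g^{-1}(u)}\ge0\quad\text{on }\varphi(U).$$

Lemma 1(c) gives $u=g(\varphi(p'))$. By (F) and closedness, a neighbourhood of $p$ is anchored by $g$.

This also shows that an open set cannot be anchored by two different isometries. By Lemma 1(a) and the above, they would agree on the image of an open subset of $W$. This image lies in no hyperplane, by Lemma 1(b).

*Step 3: every point has an anchored neighbourhood.* Let $\mathcal B\subset W$ be the set of points without one, and suppose that $p\in\mathcal B$. By Step 2, every point near which $k(p,\cdot)$ takes both signs lies in $\mathcal B$. Lemma 1(c), with $U=W$, gives a non-trivial continuum $C\subset\mathcal B$.

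As $\varphi$ has countable fibres, there are $c,c'\in C$ with $\varphi(c)\ne\varphi(c')$. By (S), the functions $k(c,\cdot)$ and $k(c',\cdot)$ have opposite signs on an open set. By Step 1, this set contains a connected anchored set $U$.

For each $c''\in C$, Step 2 shows that either $k(c'',\cdot)\ge0$ on $U$ or $k(c'',\cdot)\le0$ on $U$. These two conditions are closed in $c''$, and they exclude each other by Lemma 1(b). Both occur, which contradicts the connectedness of $C$. Hence $\mathcal B$ is empty.

*Step 4: conclusion.* Since $W$ is connected, a single isometry $g$ anchors all of it. For any $(z,u)\in G$, (R1) gives $K_zK_{g^{-1}(u)}\ge0$ on $A$. By (S), $u=g(z)$. ∎

### 3.5 Finite recurrence plots

For finite data we obtain convergence, provided that the reconstructed points do not pile up on a sphere of radius $\varepsilon$. The compactness argument is of the kind used in [10].

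> **Corollary 1.** In the setting of Theorem 1, let the trajectory visit every open subset of $A$ with positive lower frequency. For each $N$, let $\vec y^{(N)}_1,\dots,\vec y^{(N)}_N\in\mathbb R^d$ reproduce the first $N\times N$ entries of the RP. Assume that
> $$\lim_{\delta\to0}\limsup_{N\to\infty}\sup_{u}\frac1N\#\bigl\{i:\operatorname{dist}(\vec y_i^{(N)},S(u))<\delta\bigr\}=0.\tag{12}$$
> Then $\inf_g\max_{i\le N}\|\vec y^{(N)}_i-g(\vec x_i)\|\to0$, where $g$ runs over the isometries.

*Proof.* Translate so that $\vec y_1^{(N)}=0$. For large $N$, the sets $\{(\vec x_i,\vec y_i^{(N)})\}_{i\le N}$ are uniformly bounded, by the chain argument above. Every subsequence therefore has a further subsequence with a Hausdorff limit $G$. This limit projects onto $A$ and satisfies (R1).

If (R2) failed, all points of $G$ over some open $V$ would have their second component on one sphere $S(u)$. A positive fraction of the $\vec y_i^{(N)}$ would then approach this sphere, contrary to Eq. (12). So $G$ lies in the graph of an isometry, and Hausdorff convergence gives the claim. ∎

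### 3.6 Limits of the reconstruction

Four examples show why the main assumptions are needed.

- **Large thresholds.** If $\varepsilon>\operatorname{rad}A$, some $\vec x_i$ has all of $A$ strictly inside its ball. This point can be moved slightly without changing the RP.

- **Limit cycles.** Let $\gamma$ be a smooth embedded closed curve in $\mathbb R^d$, $d\ge3$. For small $\varepsilon$, each $S(\gamma(s))$ cuts the curve transversally in exactly two points. Near a point of non-zero curvature, these two points are not collinear with $\gamma(s)$. For $s$ in a short interval, rotate $\gamma(s)$ about the line through them by a small, smoothly varying angle. Every distance equal to $\varepsilon$ is preserved, and by transversality no new one appears. The new curve has the same RP but is not congruent to $\gamma$. So a curve cannot replace the surface $W$.

- **Extra dimensions.** Choose continuous functions $\psi=(\psi_1,\dots,\psi_r)\ge0$ on $A$ with $\|\psi\|=1$, each supported in a set of diameter less than $\varepsilon$. For $f(z)=(z/\sqrt2,\ \varepsilon\psi(z)/2)$ we have
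$$\|f(z)-f(z')\|^2=\tfrac12\|z-z'\|^2+\tfrac12\varepsilon^2\bigl(1-\psi(z)\cdot\psi(z')\bigr).$$
Thus $f$ preserves the RP without being an isometry (cf. [22] for a related construction). The dimension of the competing sequence must therefore be restricted. By Theorem 1 and Lemma 1(b), $d$ is the least dimension in which the RP can be realised.

- **Maximum norm.** With this norm, the RP of a delay embedding is a product of shifted scalar RPs [3]. It does not change if the series is transformed by an increasing homeomorphism $\chi$ with $\chi(u+\varepsilon)=\chi(u)+\varepsilon$.

Our results concern uniqueness, and they give neither an efficient algorithm nor a rate of convergence. Attractors of maps which contain only curves, as expected for the Hénon map, are not covered.

## 4 Applications

### 4.1 Chaotic flows in three dimensions

For analytic flows in $\mathbb R^3$, no perturbation of the coordinates or of the threshold is needed.

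> **Theorem 2.** Let an analytic flow $T^t$ in $\mathbb R^3$ have a hyperbolic periodic orbit with a transverse homoclinic orbit. Suppose that the closure $A$ of its unstable manifold is compact. Let $\vec x_i=T^{i\Delta t}(\vec x_0)$, $\Delta t>0$, be a dense trajectory in $A$. Then, for every $0<\varepsilon<\operatorname{rad}A$, each sequence in $\mathbb R^3$ with the same RP is congruent to $\{\vec x_i\}$.

*Proof.* Let $W$ be the unstable manifold and $\varphi$ its inclusion, which is an injective analytic immersion. By the inclination lemma [23], every small disc of $W$ is a $C^1$ limit of pairwise disjoint discs of $W$. Hence *every open subset of $A$ has infinite area*. In particular, no non-zero polynomial vanishes on an open subset of $W$. Otherwise, by analyticity, $A$ would lie in an algebraic surface.

*Condition (S).* Suppose that $K_zK_u\ge0$ on $A$, with $z\in A$ and $u\ne z$. The dense trajectory passes from the inside of $S(z)$ to the outside. So there are an open $V\subset A$ and a time $t>0$ with $K_z<0$ on $V$ and $K_z>0$ on $T^t(V)$.

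Along each orbit starting in $V$, the analytic function $K_z$ changes sign at an isolated zero, and $K_u$ must vanish there too. Thus $V$ lies in the set swept out by the circle $S(z)\cap S(u)$ under the backward flow during time $t$. This set has finite area, a contradiction.

*Condition (F).* The non-regular pairs in $\{k=0\}$ form an analytic set. We first show that it has dimension at most two. If $d_qk=0$, then $\varphi(p)$ is one of the two points at distance $\varepsilon$ on the normal at $q$. So these pairs form a set of dimension at most two, and likewise those with $d_pk=0$.

Suppose that the determinant (2) vanishes on an open part of $\{k=0\}$ where both differentials are non-zero. There the tangent of $S_p$ at $q$ does not depend on $p$, so the arcs $S_p$ are the integral curves of one line field. All $p$ on an arc $S_q$ then give the same arc $S_p$. This is impossible, since three distinct points of $\mathbb R^3$ have at most two points at distance $\varepsilon$ from all of them.

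It follows that, for generic $p$, all but countably many pairs $(p,q)$ with $q\in S_p$ are regular. Cover the regular pairs by countably many boxes whose arcs are connected. Let such a generic $p$ fail to be free. In one of these boxes, the analytic arc $\varphi(S_p)$ then lies on an irreducible algebraic curve of degree at most $2n$.

Suppose that (F) fails. By Baire's theorem, there is one box in which this happens for all $p$ in a dense subset $X''$ of an open set $X'\subset X$. Choose $e$ so large that

$$\binom{e+3}{3}>M^2,\qquad M=2ne+1.$$

Fix $p_0\in X'$ and distinct points $q_1,\dots,q_M\in S_{p_0}$. Take $p_j\in S_{q_j}$ close to $p_0$ but different from it. By regularity, $S_{p_j}$ crosses $S_{p_0}$ transversally at $q_j$. After a small perturbation, $p_j\in X''$ and the crossings persist.

By the choice of $e$, some non-zero polynomial $Q$ of degree at most $e$ vanishes at $M$ points of each of the $M$ arcs $\varphi(S_{p_j})$. By Bézout's theorem it vanishes on these arcs. For $p\in X''$ near $p_0$, the arc $S_p$ meets them in $M$ distinct points, so $Q$ also vanishes on $\varphi(S_p)$. These arcs are dense in an open subset of $W$, a contradiction.

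Hence (F) holds, and Theorem 1 applies. ∎

#### Example: The Lorenz attractor

Consider

$$\dot x=10(y-x),\qquad\dot y=28x-y-xz,\qquad\dot z=xy-\tfrac83z.$$

By Tucker's theorem [24], this system has a singular-hyperbolic attractor $A$. Such an attractor is the homoclinic class of a hyperbolic periodic orbit [25]. Since an attractor contains the unstable manifolds of its periodic orbits, $A$ is the closure of the unstable manifold of that orbit.

The physical measure has full support [26] and is mixing [27]. So for every $\Delta t>0$, almost every sampled trajectory on $A$ is dense. Its RP, at any threshold below $\operatorname{rad}A$, determines it up to a rigid motion.

### 4.2 Delay embedding of a scalar series

Let $T$ be a smooth diffeomorphism of a submanifold of a Euclidean space, e.g. a sampled flow. Fix a dimension $m\ge2$ and a delay $\tau\ge1$. Let $\Lambda=\overline{\iota(W)}$ be a compact invariant set, where $\iota$ is a smooth immersion of a connected surface. Assume that $s,T^\tau s,\dots,T^{m\tau}s$ are distinct for every $s\in\iota(W)$. For an observable $h$ and a point $s_0$ with dense orbit in $\Lambda$, put

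$$u_i=h(T^is_0),\qquad\vec x_i=(u_i,u_{i+\tau},\dots,u_{i+(m-1)\tau}),\qquad A=\overline{\{\vec x_i\}}.$$

> **Theorem 3.** There is a number $D$, depending only on $m$, with the following property. Let $h_0$ be any smooth observable. For Lebesgue almost every polynomial $\eta$ of degree at most $D$, the observable $h=h_0+\eta$ satisfies, for all $0<\varepsilon<\operatorname{rad}A$:
>
> (a) Every sequence in $\mathbb R^m$ with the same RP as $\{\vec x_i\}$ is congruent to it.
>
> (b) Every scalar series $u'_i$ whose delay embedding with parameters $m,\tau$ has the same RP is of the form $u_i'=\pm u_i+c$, with one sign and one constant for all $i$.

The delay map need not be injective, so $m$ may be smaller than Takens' bound.

*Proof.* For $d\in\{m,m+1\}$ put

$$\varphi_d=(h,h\circ T^\tau,\dots,h\circ T^{(d-1)\tau})\circ\iota.$$

We show in Appendix A that, for almost every $\eta$, every centre is free for every radius, for both maps. Every point lies on a sphere and on a hyperplane, so the fibres of $\varphi_d$ are countable. For $\varphi_m$, condition (F) is immediate, and (S) follows from Lemma 1(c) with $U=W$. Theorem 1 gives (a).

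For (b), write the delay vectors of $u'$ as $\vec y_i=O\vec x_i+\vec c$, with $O$ orthogonal. For $j<m$, component $j+1$ of $\vec y_i$ equals component $j$ of $\vec y_{i+\tau}$. This is an affine relation between $u_i,u_{i+\tau},\dots,u_{i+m\tau}$, and by density it holds on $\varphi_{m+1}(W)$. That set lies in no hyperplane, by Lemma 1(b) with a small radius. All coefficients of the relation therefore vanish:

$$O_{j+1,1}=O_{j,m}=0,\qquad O_{j+1,l+1}=O_{j,l},\qquad c_{j+1}=c_j\qquad(j,l<m).$$

So $O$ is a multiple of the identity, hence $O=\pm I$, and all components of $\vec c$ are equal. ∎

#### Example: Chaotic and quasi-periodic flows

Let $\Lambda$ be the compact support of an ergodic Sinai–Ruelle–Bowen measure of a smooth flow, with a positive Lyapunov exponent. A typical point has an orbit which is dense in both time directions. Its strong unstable manifold is smooth, and it lies in $\Lambda$ because the conditional densities are positive [28].

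Flowing a short arc of this manifold for all times gives an immersed strip which is dense in $\Lambda$. The strip contains no periodic point, since each of its points is backward asymptotic to a dense orbit. For all but countably many $\Delta t$, the sampled flow is ergodic, so typical sampled orbits are dense. Thus Theorem 3 applies. It applies equally to a quasi-periodic torus of dimension at least two, sampled so that the orbit is dense.

In all these cases, the RP at one fixed threshold determines every quantity computed from the distances between the states, including the correlation sums at all smaller scales.

## Appendix A: Almost every observable makes all centres free

Let $\varphi=\varphi_d$, and put

$$c=d+1+\binom{n+d}{d},\qquad N=c+1.$$

The number $c$ counts the parameters of a sphere $\{K=0\}$ of arbitrary radius together with a polynomial $Q$ of degree at most $n$. Take $D\ge d(N+1)$ for both values of $d$. Polynomials of degree $D$ interpolate arbitrary $N$-jets at $d$ distinct points. For each $q\in W$, the $N$-jet of $\varphi$ at $q$ is therefore a surjective affine function of $\eta$.

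We claim that, for almost every $\eta$, neither of the following occurs for any $K$, any $Q$ and any $q$ with $K(\varphi(q))=0$:

1. All derivatives of $K\circ\varphi$ up to order $N$ vanish at $q$.
2. The gradients of $K$ and $Q$ are independent at $\varphi(q)$. Moreover, along some regular curve through $q$, the functions $K\circ\varphi$ and $Q\circ\varphi$ vanish at $q$ together with their first $N$ derivatives.

The first case imposes $(N+1)(N+2)/2$ independent equations, and there are $2+c$ unknowns besides $\eta$. In the second case, write the curve as a graph over one coordinate of a chart, so that its jet has $N$ parameters. Since $(K,Q)$ is a submersion at $\varphi(q)$, there are $2(N+1)$ independent equations, and $2+c+N$ unknowns besides $\eta$.

In both cases there are more equations than additional unknowns. The solutions thus form countably many manifolds of smaller dimension than the space of the $\eta$. Their projections to that space are null sets, which proves the claim.

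Fix $\eta$ outside these null sets. Let $P$ have degree at most $n$ and not vanish identically on $\{K=0\}$. Suppose that $K\circ\varphi=P\circ\varphi=0$ at uncountably many points.

The restriction of $P$ to the sphere is analytic, so each of its zeros has finite order. The vector fields generating rotations in the coordinate planes through the centre span the tangent spaces of the sphere, and they do not raise degrees. At each zero, some iterated derivative $Q$ of $P$ along these fields therefore vanishes and has a gradient independent of $\nabla K$. There are only countably many such $Q$, so one of them serves for uncountably many of our points.

Since case 1 does not occur, each of these points lies on the regular part of the zero set of some partial derivative of $K\circ\varphi$ in a chart. Hence countably many regular curves cover them, and one curve contains uncountably many. One of these points is an accumulation point of the others. There $K\circ\varphi$ and $Q\circ\varphi$ vanish to infinite order along the curve. This is case 2, a contradiction. ∎

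## References

1. J.-P. Eckmann, S. O. Kamphorst, D. Ruelle, Europhys. Lett. 4 (1987) 973.
2. M. Thiel, M. C. Romano, J. Kurths, Phys. Lett. A 330 (2004) 343.
3. N. Marwan, M. C. Romano, M. Thiel, J. Kurths, Phys. Rep. 438 (2007) 237; arXiv:2501.13933.
4. G. Robinson, M. Thiel, Chaos 19 (2009) 023104; arXiv:0706.4032.
5. Y. Hirata, S. Horai, K. Aihara, Eur. Phys. J. Special Topics 164 (2008) 13.
6. Y. Hirata, M. Komuro, S. Horai, K. Aihara, Int. J. Bifurcation Chaos 25 (2015) 1550168.
7. A. Sipers, P. Borm, R. Peeters, Phys. Lett. A 375 (2011) 2309.
8. F. S. Beckman, D. A. Quarles, Proc. Amer. Math. Soc. 4 (1953) 810.
9. M. Kleindessner, U. von Luxburg, Uniqueness of ordinal embedding, Proc. COLT (2014).
10. E. Arias-Castro, Bernoulli 23 (2017) 1663; arXiv:1501.02861.
11. V. Dani, J. Díaz, T. P. Hayes, C. Moore, arXiv:2107.14323.
12. H. Huang, P. Jiradilok, E. Mossel, arXiv:2402.09591.
13. A. Járai, *Regularity Properties of Functional Equations in Several Variables*, Springer, 2005.
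14. V. Timorin, Planarizations and maps taking lines to linear webs of conics, arXiv:1108.1612.
15. L. Guth, N. H. Katz, Adv. Math. 225 (2010) 2828.
16. T. Sauer, J. A. Yorke, M. Casdagli, J. Stat. Phys. 65 (1991) 579.
17. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
18. W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton University Press, 1941.
19. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
20. L. Hörmander, *The Analysis of Linear Partial Differential Operators IV*, Springer, 1985.
21. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
22. B. V. Dekster, Arch. Math. 45 (1985) 282.
23. J. Palis, W. de Melo, *Geometric Theory of Dynamical Systems*, Springer, 1982.
24. W. Tucker, Found. Comput. Math. 2 (2002) 53.
25. A. Arroyo, E. R. Pujals, Discrete Contin. Dyn. Syst. 19 (2007) 67.
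26. V. Araújo, M. J. Pacifico, E. R. Pujals, M. Viana, Trans. Amer. Math. Soc. 361 (2009) 2431.
27. S. Luzzatto, I. Melbourne, F. Paccaut, Commun. Math. Phys. 260 (2005) 393.
28. F. Ledrappier, L.-S. Young, Ann. of Math. 122 (1985) 509.
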